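\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Light-cone NJL model and pion structure function\\
to all orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The light-cone and equal-time quantizations of the NJL model are shown
to agree to all orders in $1/N$, in a Lorentz and chirally invariant
regularization. The fermionic constraint is solved exactly, and zero
modes are removed by a boost invariant cut-off $\epsilon$ on momentum
fractions. No counterterms are needed, and the error in each order is at
most $\epsilon$ times a power of $\ln(1/\epsilon)$. The only dynamical
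assumption is the stability of the leading order meson propagators,
which is proved for a range of parameters in the broken phase. The
contact limit of the interaction must be taken after $\epsilon\to0$: in
the opposite order the 4-quark kernel diverges like $1/\epsilon$. As an
application, the gap equation, the quark condensate and the quark
distribution in the pion are obtained to all orders from the theory
without zero modes.
\end{abstract}

\section{Introduction}

The Nambu--Jona-Lasinio (NJL) model \cite{NJL} describes the pion both
as a Goldstone boson and as a bound state of quarks. Its structure
function is most naturally discussed in light-cone (LC) quantization,
where it is a momentum distribution in Fock space. Once the zero modes
are removed, however, the LC vacuum is empty, while the equal-time (ET)
vacuum contains a quark condensate. It must therefore be shown that the
two formulations describe the same physics.

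Bentz, Hama, Matsuki and Yazaki \cite{BHMY} studied this question in the
$1/N$ expansion. They derived an effective 4-fermi lagrangian on the LC
and recovered the leading order ET results for the pion. Their argument
uses two identities between divergent tadpole integrals, which are
postulated for the regularized theory. Itakura and Maedan \cite{IM}
treated the model as a limit of a Yukawa theory, and also solved the
fermionic constraint recursively in $1/N$, with the mesons calculated in
leading order. The chiral Ward identities were analyzed in
ref.~\cite{LOTY}, and the method of ref.~\cite{BHMY} has been extended
to instanton induced interactions \cite{LSZ}. To our knowledge, no
comparison of the two quantizations of the NJL model includes the meson
loops, which first appear at relative order $1/N$.

For ordinary perturbation theory more is known \cite{CY,BL}. Paston and
Franke \cite{PF} gave a power counting method for the difference between
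LC and covariant graphs and found the counterterms of the Yukawa model
to all orders in the coupling. Pauli--Villars fields can remove such
differences \cite{PV}, apart from tadpoles, which enter the LC
hamiltonian through ET condensates \cite{BUR,PPF}. These results do not
settle our problem. Each order in $1/N$ contains infinitely many graphs
at strong coupling, so that estimates for single graphs are not enough.
A structure function is a forward matrix element, which is excluded by
the condition on external momenta in ref.~\cite{PF}. The condensate
should be a result of the LC calculation and not an input. Finally, as
we will see, a contact interaction produces a divergence which the quark
regulators do not remove.

In this work we prove the equivalence to all orders in $1/N$, with an
estimate of the error. We take over from ref.~\cite{PF} the division of
a graph into lines with small and with finite longitudinal momentum. The
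new tool is a bound on the absolute value of LC skeleton graphs. It uses
only the decrease of the propagators, and therefore applies to composite
mesons, to dressed quarks and to forward insertions. Combined with the
chiral Ward identity, it proves to all orders the relation between the
condensate and the pionic polarization which was assumed in leading
order in ref.~\cite{BHMY}.

In sect.~2 we define the regularized ET theory. In sect.~3 we construct
the LC hamiltonian, prove the equivalence and discuss the contact limit.
Sect.~4 contains the application to the gap equation and the pion, and
sect.~5 a summary.

\section{NJL model in the ET quantization beyond leading order}

\subsection{The model and its regularization}

We consider two flavors and $N$ colors, and write
$\Gamma=(1,i\gamma_5\boldsymbol\tau)$ and $z=-k^2$. The regularized
lagrangian is
\be
\mathcal L=\bar\psi\,[K(i\slashed\partial)-m]\,\psi
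+G\,(\bar\psi\Gamma\psi)\cdot v(\Box)\,(\bar\psi\Gamma\psi),
\label{lag}
\ee
where $K(\mu)=\mu R(-\mu^2)$ and
\be
R(z)=\prod_{j=1}^{n}\Bigl(1+\frac{z}{\Lambda_j^2}\Bigr),\qquad
v(z)=\prod_{b=1}^{5}\Bigl(1+\frac{z}{b\lambda^2}\Bigr)^{-1}.
\ee
The $\Lambda_j$ are distinct, $n\ge4$, and they are kept fixed as part
of the model. They act like the rational form factors of nonlocal chiral
quark models \cite{PR}. The scale $\lambda$ is a meson cut-off, of the
kind usually introduced beyond leading order \cite{OBW}. All Euclidean
graphs converge also for $\lambda=\infty$, which is the contact
interaction. Since $K$ is odd, only $m$ breaks the chiral symmetry.

With auxiliary fields $\Phi=(\Phi_0,\boldsymbol\pi)$ we have
\be
\mathcal L=\bar\psi\,[K(i\slashed\partial)-\Phi\cdot\Gamma]\,\psi
-\frac1{4G}\,\Phi\cdot v^{-1}\Phi+\frac{m}{2G}\,\Phi_0 .
\label{bos}
\ee
We put $\Phi=(M,\mathbf 0)+\phi$, where $M$ is the exact expectation
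value. Then all tadpoles cancel, and the field equation gives
\be
M=m-2G\langle\bar\psi\psi\rangle .
\label{gap}
\ee
We take $M>0$ smaller than all local maxima of $|K|$. The equation
$K(\mu)=M$ then has $2n+1$ simple real roots $\mu_a$, of which $\mu_0$
has the smallest modulus. With $w_a=1/K'(\mu_a)$ the quark propagator is
\be
S(k)=\frac1{K(\slashed k)-M}=\sum_a\frac{w_a}{\slashed k-\mu_a}
=-\slashed k A(z)-B(z),\qquad \sum_a w_a=0,
\label{prop}
\ee
where $A=R/(zR^2+M^2)$ and $B=M/(zR^2+M^2)$. Both functions are
$O(z^{-5})$.

\subsection{$1/N$ expansion and chiral Ward identity}

We expand at fixed $GN$ and $M$, so that $m=m_0+m_1/N+\dots$. The sum of
the bubble graphs $\Pi^{(0)}$ gives the meson propagators
\be
D_{\pi,\sigma}(z)=\frac{2Gv(z)}{1+2Gv(z)\,\Pi^{(0)}_{\pi,\sigma}(z)} .
\label{mes}
\ee
In each order, a proper vertex is a finite sum of one-particle
irreducible (1PI) graphs built from $S$, $D$ and the cubic vertex
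$\Gamma$. ET amplitudes are defined by continuation from Euclidean
momenta.

We assume that for some $c$ with $0<c<\min(\mu_0^2,\lambda^2)$
\be
1+2Gv(z)\,\Pi^{(0)}_{\pi,\sigma}(z)\neq0
\qquad\mbox{for}\quad \re z\ge-c .
\label{stab}
\ee
This stability condition excludes poles with $\re k^2\le0$. In
Appendix~B we prove it for all sufficiently small $M$, all $m_0>0$ and
all $\lambda\le\infty$. For small $m_0$, which is the broken phase with
a light pion, we show there that $c$ can be any number below the leading
order value of $m_\pi^2$.

Let $\Pi_\pi(p^2)$ be the sum of all 1PI pion self-energy graphs,
including the bubble. By eq.~\eqref{bos} the effective potential has the
form $V=V_0(\Phi^2)-m\Phi_0/2G$. Its curvature in the pion direction is
the inverse propagator at zero momentum,
$2V_0'(M^2)=1/2G+\Pi_\pi(0)$. Hence
\be
\frac{\partial V}{\partial M}=\frac{M-m}{2G}+M\,\Pi_\pi(0).
\label{ward}
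\ee
This is the familiar chiral Ward identity, valid in each order.

\subsection{Quark LC momentum distribution}

We use the LC conventions of ref.~\cite{BHMY}:
$k^2=2k_+k_--k_\perp^2$, the 'energy' is $k_+$, and
$\Lambda_\pm=\frac12\gamma^\mp\gamma^\pm$. Let $q(x)$ be the
distribution of a given flavor in a pion of momentum $p$, with
antiquarks described by $-q(-x)$. For a test function $\varphi$ we call
a quark line of this flavor \emph{marked} if we replace
\be
S(k)\;\to\;\varphi(k_-/p_-)\,\frac{\partial S(k)}{\partial k_+}.
\label{mark}
\ee
Let $\Pi_\pi[\varphi]$ be the sum of the graphs of $\Pi_\pi$ with one
line marked. A marked bubble inside a meson propagator is kept as an
explicit subgraph. If $g^2$ is the residue of the pion pole, then
\be
\int dx\,\varphi(x)\,q(x)=-\frac{g^2}{2p_-}\,\Pi_\pi[\varphi]
\qquad(p^2=m_\pi^2).
\label{dist}
\ee
For $\varphi=x^j$, $j=0,1,\dots$, this is the matrix element of a local
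twist-two operator, and these moments define the ET
distribution.\footnote{For large $j$ the Euclidean integral is defined
with a factor $e^{-\delta z}$ on the marked line and $\delta\to0$. All
estimates below are uniform in $\delta$.}
Marked tadpoles vanish, since they are the $+\dots+$ components of
Lorentz invariant tensors.

\section{NJL model on the light cone to all orders}

We first describe the outcome of this section. The LC hamiltonian is
given by eq.~\eqref{ham} for every $N$, with the same $G$ and $M$ as in
the ET theory. Its graphs tend to the ET graphs at the rate
\eqref{main}. This is proved in subsects.~3.3 and 3.4 for finite
$\lambda$. In subsect.~3.5 we show that one can then take
$\lambda\to\infty$, and that the two limits cannot be interchanged.

\subsection{Exact LC hamiltonian}

Write $2Gv(z)=\sum_b r_b/(z+b\lambda^2)$. The Feynman rules of sect.~2
also follow from
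\be
\mathcal L=\sum_a\frac1{w_a}\bar\psi_a(i\slashed\partial-\mu_a)\psi_a
+\sum_b\frac{(\partial\phi_b)^2-b\lambda^2\phi_b^2}{2r_b}
-\bar\psi\,\phi\cdot\Gamma\,\psi ,
\label{multi}
\ee
with $\psi=\sum\psi_a$ and $\phi=\sum\phi_b$. We have omitted the term
linear in $\phi$, which involves only the zero mode. Fields with
negative $w_a$ or $r_b$ have negative norm, in both quantizations.

The constraints for $\psi_{a-}=\Lambda_-\psi_a$ read
$\psi_{a-}=\Psi_{a-}+w_a\xi$, where
\be
\Psi_{a-}=\frac1{\sqrt2\,i\partial_-}
(i\boldsymbol\alpha_\perp\!\cdot\boldsymbol\partial_\perp
+\gamma^0\mu_a)\psi_{a+},\qquad
\xi=\frac1{\sqrt2\,i\partial_-}\gamma^0\,\phi\cdot\Gamma\,\psi_+ .
\ee
Since $\sum w_a=0$, the field $\xi$ drops out of $\psi$, and
$\psi=\Psi\equiv\sum_a(\psi_{a+}+\Psi_{a-})$. It also drops out of the
first term of \eqref{multi}: the part linear in $\xi$ vanishes because
$\Psi_{a-}$ solves the free constraint, and the quadratic part is
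proportional to $\sum w_a$. This cancellation is known from Yukawa
theory \cite{BHM}. Therefore
\be
H=H_0+\int dx^-d^2x_\perp:\!\bar\Psi\,\phi\cdot\Gamma\,\Psi\!:\,,
\label{ham}
\ee
where $H_0$ is the free LC hamiltonian of the fields $\psi_{a+}$ and
$\phi_b$. For $\lambda=\infty$ the field $\phi$ is bilinear in $\psi$,
and the same argument solves the nonlinear constraint. The interaction
is then exactly $G(\bar\Psi\Gamma\Psi)^2$. This is the form found in
ref.~\cite{BHMY} for large $N$, here with an unmodified coupling.

All quanta have $k_->0$. The interaction in \eqref{ham} can thus only
split one quantum into two with fractions $x$ and $1-x$, or join two
into one. We remove the zero modes by requiring at each vertex
\be
\epsilon\le x\le1-\epsilon .
\label{cut}
\ee
Like the cut-off of Lepage and Brodsky \cite{LB}, this preserves the
kinematic symmetries. The Fock vacuum is an exact eigenstate, and there
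are no tadpoles.

\subsection{Feynman rules and statement of the equivalence}

The propagator of $\Psi$ is $S$, because the instantaneous terms
$w_a\gamma^+/2k_-$ add up to zero. The sum over the $x^+$ orderings of a
graph is then the Feynman integral, with the $k_+$ integrations done
first and the $k_-$ restricted by \eqref{cut} \cite{CY,LiB}. Summing
bubbles gives meson propagators $D_\epsilon$, which are \eqref{mes} with
the cut bubble $\Pi^{(0)}_\epsilon$. We denote the value of a 1PI graph
by $\cA_\epsilon$.

Let the incoming $p_{i-}$ and $p_{i\perp}$ be real, and let $P$ be the
sum of the positive $p_{i-}$. We call the external momenta
\emph{admissible} if
\begin{itemize}
\item[(i)] no proper partial sum of the $p_{i-}$ vanishes, and
\item[(ii)] the $\re p_{i+}$ can be routed through the graph so that the
amount $Y_e$ on each line satisfies $2P|Y_e|<c$.
\end{itemize}
The imaginary parts of the $p_{i+}$ are arbitrary, and we integrate
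along $k_{e+}=Y_e+i\omega_e$. In a 1PI 2-point graph, two paths without
common lines join the external vertices (Menger's theorem). Sending one
half of $\re p_+$ along each, we see that such a graph is admissible if
\be
p_-\neq0,\qquad |\re 2p_+p_-|<2c .
\label{two}
\ee

Below, $C$ denotes constants independent of $\epsilon$, and
$\eta=\epsilon\ln^\gamma(1/\epsilon)$. Both $C$ and $\gamma$ depend on
the graph and may change from line to line. Our main result is the
following.

\emph{Let $\lambda$ be finite and assume \eqref{stab}. For every 1PI
graph of the $1/N$ expansion, at admissible momenta and for small
$\epsilon$,}
\be
|\cA_\epsilon-\cA_{ET}|\le C\,\epsilon\ln^\gamma(1/\epsilon),
\label{main}
\ee
\emph{locally uniformly in the $p_{i+}$. A marked graph converges at the
same rate, uniformly for $|\varphi|\le1$, and for polynomial $\varphi$
its limit is the ET value.}

\subsection{Power counting for skeleton graphs}

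A \emph{skeleton} is a 1PI graph without quark self-energy insertions.
We choose $Q>P$ with $2Q|Y_e|\le c'<c$ and estimate the integral of the
absolute value of the integrand over the box $|k_{e-}|\le Q$.

In some fixed unit of mass, let $\kk=1+k_\perp^2+|k_+k_-|$. We split a
Dirac matrix into $X_+=\Lambda_-X\Lambda_+$, which contains $\gamma^+$,
$X_-=\Lambda_+X\Lambda_-$, and the remainder $X_0$. The norm
\be
\|X\|_k=|k_-|\,|X_+|+|X_0|+|k_-|^{-1}|X_-|
\ee
is invariant under longitudinal boosts, and
$\|XX'\|_k\le C\|X\|_k\|X'\|_k$. We call a meson line \emph{regular} if
it is bounded by $C\kk^{-5}$, and a quark line regular if
\be
|X_+|\le C\frac{1+|k_+|}{\kk^5},\qquad
|X_0|\le C\frac{1+|k_\perp|}{\kk^5},\qquad
|X_-|\le C\frac{|k_-|}{\kk^5}.
\label{reg}
\ee
We also allow \emph{singular} quark lines, for which only
$\|X\|_k\le C\kk^{-5}$ is known. Their part $X_+$ can grow like
$1/|k_-|$.

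We fix the type $+$, $0$ or $-$ of each quark line. The vertices commute
with $\Lambda_\pm$, so the types $+$ and $-$ must alternate along a
quark line. We then divide the integration region into cells
\be
2^{-i_e-1}Q<|k_{e-}|\le2^{-i_e}Q,\qquad
2^{j_e}\le1+|\omega_e|<2^{j_e+1},
\ee
with integers $i_e,j_e\ge0$. We define $j_0$ in the same way from the
largest external $|\mathrm{Im}\,p_+|$, and put $T=\max_e(i_e,j_e)$. At
the level $t=1,2,\dots$ the \emph{soft} lines are
$\cS=\{e:i_e\ge t\}$, and the \emph{fast} lines are
$\cF=\{e:j_e\ge t\}$. A soft line is \emph{isolated} if it touches no
other soft line. We will show that, for a graph with $n_x$ external
legs, a cell contributes at most
\be
C\;2^{n_xj_0/2}\;2^{-T}\prod_{e\ \mathrm{singular}}2^{\,l_e},
\label{cell}
\ee
where $l_e$ is the number of levels at which $e$ is isolated.

\medskip\noindent\emph{Sum over levels.}
We have $\kk^{-5}\le C(1+k_\perp^2)^{-2}\,2^{-3\max(j_e-i_e,0)}$. The
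transverse integrals are therefore bounded, uniformly in the external
$p_\perp$. Let $L(\cdot)$ be the number of independent loops in a set of
lines, and $r(\cdot)$ the number of independent momenta carried by it.
Choosing the independent $k_-$ successively on the softest lines, and
the independent $\omega$ on the slowest lines, we bound the volume of
the cell by $C\prod_t2^{L(\cF)-r(\cS)}$. The cell thus contributes at
most $C\prod_{t=1}^T2^{x_t}$, with
\be
x_t=L(\cF)-r(\cS)+n_+-n_--3\,|\cF\setminus\cS| .
\ee
Here $n_+$ counts the regular $+$ lines in $\cF$ and the singular $+$
lines in $\cS$, and $n_-$ counts the $-$ lines in $\cS$. Let $n_+'$ be
the part of $n_+$ which comes from soft lines. Each line of
$\cF\setminus\cS$ adds at most one to $L$ and one to $n_+$. Hence
\be
x_t\le L(\cS)-r(\cS)+n_+'-n_--|\cF\setminus\cS| .
\label{x1}
\ee
If $\cS$ is empty, $\cF$ is not, and $x_t\le-1$. From now on $\cS$ is
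not empty.

We may ignore the levels within distance 3 of one of the numbers
$i_e,j_e,j_0$, and those below a constant fixed by the external $p_-$.
Their number is bounded, so they only change $C$. At the other levels,
momentum conservation and condition (i) imply:
\begin{itemize}
\item[(a)] A vertex has no, one or three soft lines. We call it a
\emph{boundary} vertex if it has one.
\item[(b)] After removal of $\cS$, all external legs are in the same
connected component.
\item[(c)] A fast line meets another fast line at each end, unless that
end carries an external leg and $t\le j_0$.
\end{itemize}

\medskip\noindent\emph{Counting of components.}
Let there be $V_b$ boundary vertices and $V_s$ vertices with three soft
lines, and let $\cS$ have $s$ connected components. Removing $\cS$
leaves the $V_s$ single vertices and $h$ other components, which we call
hard. Euler's formula gives $L(\cS)=|\cS|-V_s-V_b+s$ and
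$r(\cS)=|\cS|-V_s-h+1$, so that
\be
L(\cS)-r(\cS)=s+h-1-V_b .
\ee
We give a boundary vertex the weight $\frac12$ if its soft line is a
quark line which is not isolated, and the weight 1 otherwise. Let $W$ be
the total weight.

Because the types alternate, a closed soft quark loop has no excess of
$+$ lines, and an open soft quark path has an excess of at most one.
Such a path ends on two boundary vertices. If $u$ is the number of
isolated lines counted in $n_+'$, it follows that
$n_+'-n_-\le V_b-W+u$. Thus
\be
x_t\le s+h-W-1+u-|\cF\setminus\cS| .
\label{x2}
\ee

Now \emph{every soft and every hard component has weight at least 2}. An
isolated line has weight 2. For any other component, fermion number
conservation and (b) show that the number of boundary vertices with a
soft quark line is even. A weight below 2 then leaves two cases. In the
first, the component is attached by a single meson line, which is
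impossible in a 1PI graph. In the second, it has just two boundary
vertices, both with soft quark lines. If these lines coincide, the line
is isolated and the weight is 2. If they are distinct, cutting them
divides the graph into two parts, and by (b) one part has no external
legs. This would be a quark self-energy insertion.

Each boundary vertex belongs to one soft and one hard component.
Therefore $s\le W/2$ and $h\le W/2$, and $s+h-W\le0$.

It remains to bound $u=u_{\rm reg}+u_{\rm sing}$. A regular line counted
in $u$ is fast and isolated. By (c) it meets a line of
$\cF\setminus\cS$ at each end, apart from at most $n_x$ exceptional ends
if $t\le j_0$. Different isolated lines have different ends, and every
line has two ends. Hence
$u_{\rm reg}\le|\cF\setminus\cS|+\frac{n_x}2\Theta(j_0-t)$, and
\be
x_t\le-1+u_{\rm sing}+\frac{n_x}2\,\Theta(j_0-t).
\ee
The sum over $t\le T$ gives \eqref{cell}.

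\medskip\noindent\emph{Consequences.}
The number of cells with given $T$ grows like a power of $T$. Apart from
the factor $2^{n_xj_0/2}$, we obtain two estimates.

(I) \emph{If all lines are regular, the integral over the box converges
absolutely, and the region excluded by \eqref{cut} contributes at most
$C\eta$.} Indeed, in that region some internal line has
$|k_-|<\epsilon Q$, so that $2^{-T}<2\epsilon$.

(II) \emph{If there are singular lines, and each is multiplied by
$\eta$, the region allowed by \eqref{cut} contributes at most $C\eta$.}
If $e$ is isolated at level $t$, its neighbors are not soft, and
\eqref{cut} gives $t\le i_e\le t+\log_2(1/\epsilon)+C$. Thus
$\epsilon2^{l_e}\le C$, and also $l_e\le T$. Therefore
$2^{-T}\prod(\epsilon2^{l_e})\le C\min(\epsilon,2^{-T})$, and the sum of
this over all cells is at most $C\eta$.

In Appendix~A we identify the integral in (I):

(III) \emph{If the lines are covariant, with invariant functions which
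are analytic and $O(z^{-5})$ for $\re z\ge-c$, the integral over the box
equals $\cA_{ET}$.}

\subsection{Meson propagators and self-energy insertions}

For a 2-point graph we use the boost invariance of \eqref{cut} to set
$|p_-|=1$, and take $Q=3/2$. Then $2^{n_xj_0/2}\le\langle p\rangle$, and
all constants are uniform in the strip $|\re2p_+p_-|\le c$. As $p_\perp$
varies, this strip covers the half plane $\re z\ge-c$.

We begin with the bubble, which is a skeleton of bare lines. From (I)
and (III), $|\Pi^{(0)}|\le C\kk$ and
$|\Pi^{(0)}_\epsilon-\Pi^{(0)}|\le C\eta\kk$. With \eqref{stab} and
$v=O(z^{-5})$ this gives, for small $\epsilon$,
\be
|D|\le C\kk^{-5},\qquad |D_\epsilon-D|\le C\eta\,\kk^{-5}.
\label{dd}
\ee
No expansion in $G$ is involved. Moreover $D_\epsilon$ depends only on
$z$ and is analytic in the half plane.

If all lines of a loop carry $k_-$ in the same direction, its $k_+$
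contour can be moved to infinity in the direction of increasing $\re z$,
and the integral vanishes. In the remaining region $|k_{e-}|\le P$, so
we may restrict $\cA_\epsilon$ to the box. By \eqref{cut} the $|k_{e-}|$
are also bounded away from zero. The integral is then absolutely
convergent, and subgraphs can be integrated first.

We now prove \eqref{main} by induction on the number of loops, together
with the following bounds for every 1PI quark self-energy graph in the
strip:
\be
\|\Sigma\|_k\le C\kk,\qquad
\|\Sigma_\epsilon-\Sigma\|_k\le C\eta\,\kk .
\label{ind}
\ee
Here $\Sigma$ is the ET value. A 1PI graph is a skeleton whose quark
lines are bare or are chains
$X_\epsilon=S\Sigma_{1\epsilon}S\cdots\Sigma_{r\epsilon}S$, with
insertions of fewer loops. Let $X$ be the corresponding ET chain. Since
$\|S\|_k\le C\kk^{-4}$, the induction hypothesis gives
\be
\|X\|_k\le C\kk^{-7},\qquad \|X_\epsilon-X\|_k\le C\eta\,\kk^{-7}.
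\label{chain}
\ee
By covariance $X=\slashed kA_X(z)+B_X(z)$. Its components $X_-$ and
$X_0$ show that $A_X$ and $B_X$ are $O(z^{-7})$, and they are analytic
by Appendix~A. Thus $X$ is a regular line, and $X_\epsilon-X$ is $\eta$
times a singular line.

We insert $X_\epsilon=X+(X_\epsilon-X)$ and
$D_\epsilon=D+(D_\epsilon-D)$ into the skeleton. The term without
differences is $\cA_{ET}+O(\eta)$, by (I) and (III). Terms with a
difference on a quark line are $O(\eta)$ by (II). The other terms are
$O(\eta)$ by \eqref{dd} and (I). This proves \eqref{main}. For a
self-energy graph the additional factor is at most $\langle p\rangle$,
which proves \eqref{ind} and completes the induction.

For a marked line we have
$\partial S/\partial k_+=-\gamma^+A+2k_-(\slashed kA'+B')$, whose norm
is at most $C|k_-|\kk^{-5}$. In the box this is a regular line, with a
constant proportional to $\sup|\varphi|$. A boost rescales the argument
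of $\varphi$, which does not change the supremum, and gives one extra
factor $|k_-|$. The same induction therefore yields \eqref{ind} and
\eqref{chain} for marked self-energies and chains, with a factor
$|k_-|\sup|\varphi|$ on the right. In this case $\Sigma$ is defined by
the uncut skeleton integrals, and the factor $|k_-|$ makes the marked
chain regular without use of covariance. This proves the uniform
convergence.

For $\varphi=x^j$, the marked chain is covariant by induction, and has
the form
\be
k_-^j\,[\gamma^+A_1+k_-\slashed kA_2+k_-A_3+\gamma^+\slashed kA_4].
\label{mform}
\ee
The bound on its norm gives $A_2,A_3,A_4=O(z^{-7})$ and
$A_1=O(z^{-6})$. Thus (III) applies, and the limit is the ET value. This
completes the proof of the main result.

\subsection{The contact limit}

\subsubsection{$\epsilon\to0$ first}

Assume \eqref{stab} for $\lambda=\infty$. We regard functions of $z$ as
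Laplace transforms of measures on $\alpha\ge0$, with the norm
$\int e^{c\alpha}|d\rho(\alpha)|$. The bubble has an integrable density
(Appendix~B). The function $v$ has a probability density which
concentrates at $\alpha=0$ as $\lambda\to\infty$. Hence
$v\Pi^{(0)}\to\Pi^{(0)}$ in norm.

The Paley--Wiener theorem \cite{PW} states that if $\hat\rho$ is the
transform of an integrable function and $1+\hat\rho$ has no zero in the
closed half plane, then $(1+\hat\rho)^{-1}-1$ is also such a transform.
It follows that $(1+2Gv\Pi^{(0)})^{-1}$ exists for large $\lambda$ and
converges in norm. The measure of $D$ therefore has bounded norm and
converges weakly to that of the contact theory.

We use the parametric formula \eqref{par} with bare quark lines. Meson
lines have no common vertices, so some spanning tree contains them all.
With this tree, the factor multiplying the measures in \eqref{par} is
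bounded by $Ce^{c'\sum\alpha}\prod(1+\alpha_e^{-3})$, where the product
is over quark lines only. It is also continuous when meson parameters
vanish. The limit can thus be taken under the integral:
\be
\lim_{\lambda\to\infty}\;\lim_{\epsilon\to0}\;\cA_\epsilon
=\cA_{ET}\big|_{\lambda=\infty}.
\label{contact}
\ee
The same holds for marked graphs with polynomial $\varphi$.

\subsubsection{$\lambda\to\infty$ first}

We now use the 4-fermi interaction $G(\bar\Psi\Gamma\Psi)^2$ directly,
with \eqref{cut} imposed on each bilinear. Consider the amputated kernel
for $p_1+p_2\to p_1'+p_2'$ in order $G^2$. The quarks 1 and $1'$ have
one color, and 2 and $2'$ another. Let $\ell=p_1-p_2'$, with $\ell_+=0$,
$\ell_-$ small, and $p_{1-}\ne p_{2-}$ both positive.

The direct box, the vertex corrections and the bubble contain two
propagators whose total longitudinal momentum stays away from zero. They
are bounded as $\epsilon\to0$. In the crossed box the two propagators
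have momenta $k$ and $k-\ell$. Since
$\Gamma_\beta\gamma^+\Gamma_\beta=\gamma^+$ for each $\beta$, the flavor
independent coefficient of $\gamma^+\otimes\gamma^+$ is a nonzero
constant times $G^2T_\epsilon$, where
\be
T_\epsilon(\ell_-)=\int_{\rm cut}dk_-\int d\omega\,d^2k_\perp\;
\omega^2A(-k^2)\,A(-(k-\ell)^2),\qquad k_+=i\omega .
\ee
Only $k_-$ between 0 and $\ell_-$ contributes. One of the two lines
carries at least half of $\ell_-$, and rescaling $\omega$ gives
$|T_\epsilon|\le C/\ell_-^2$. For $\ell_-$ of order $\epsilon$ the
cut-off reads $|k_-|,|k_--\ell_-|>\kappa\epsilon\,(1+O(\epsilon))$, with
$\kappa=\max(p_{1-},p_{2-})$. Therefore $\epsilon^2T_\epsilon(\epsilon y)$
has a limit and is bounded by $C/(1+y^2)$.

To find its integral over $y$, we integrate independently over the two
rescaled momenta. With $A(z)=\int d\alpha\,\rho_A(\alpha)e^{-\alpha z}$,
\be
\int_{|k_-|>\kappa}dk_-\;\omega\,A(k_\perp^2-2i\omega k_-)
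=-\int_0^\infty\frac{d\alpha}\alpha\,\rho_A(\alpha)\,
e^{-\alpha k_\perp^2}\sin(2\alpha\kappa\omega),
\ee
because the integral over all $k_-$ vanishes. Parseval's formula and the
transverse integration then give
\be
\lim_{\epsilon\to0}\,\epsilon\,T_\epsilon(\ell_-)
=\delta(\ell_-)\;\frac{\pi^2}{4\kappa}\int_0^\infty
\frac{d\alpha}{\alpha^3}\,\rho_A(\alpha)^2\,
e^{-\alpha\ell_\perp^2/2}.
\label{div}
\ee
The coefficient is strictly positive, whereas the ET kernel is finite.
Thus \emph{the kernel of the pure 4-fermi hamiltonian, averaged over
$\ell_-$, diverges like $1/\epsilon$}. The term is of order $1/N^2$, so
it does not affect the ladder results of ref.~\cite{BHMY}. Like the
infrared counterterms of LC QCD \cite{WIL} it is nonlocal in $x^-$, and
it cannot be absorbed into an effective 4-fermi coupling constant.

\section{Gap equation and pion structure function}

Let $\overline\Pi(p^2)$ be the limit of the 1PI pionic polarization
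calculated from \eqref{ham}, either at finite $\lambda$ or in the sense
of \eqref{contact}. By \eqref{two} and \eqref{main},
$\overline\Pi=\Pi_\pi$ for $\re p^2<2c$. In particular, the point
$p^2=0$ is reached with $p_+=p_\perp=0$ and $p_->0$, where no zero mode
is involved. Setting \eqref{ward} to zero and using \eqref{gap}, we find
to all orders in $1/N$
\be
1+2G\,\overline\Pi(0)=\frac mM\,,\qquad
\langle\bar\psi\psi\rangle_{ET}=M\,\overline\Pi(0).
\label{lcgap}
\ee
The first equation determines the parameter $M$ of the LC hamiltonian
from $m$ and $G$, without input from the ET theory. The second is the
analog of the relation assumed in ref.~\cite{BHMY}, now derived and
including all meson loops. Integration of \eqref{ward} also gives
differences of the ET vacuum energy from LC quantities, over any
interval of $M$ in which \eqref{stab} holds.

For the pion we need its leading order pole to be simple and to lie
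below $2c$. Appendix~B shows this for small $M$ and $m_0$. The mass and
the residue follow from
\be
\Delta(p^2)\equiv\frac1{2Gv(-p^2)}+\overline\Pi(p^2),\qquad
\Delta(m_\pi^2)=0,\qquad g^{-2}=-\Delta'(m_\pi^2).
\ee
The divergence of the axial current is
$m\bar\psi i\gamma_5\boldsymbol\tau\psi$. With the field equation for
$\boldsymbol\pi$ this gives
\be
f_\pi=\frac{m\,g}{2G\,v(-m_\pi^2)\,m_\pi^2}\,.
\ee
The $1/N$ coefficients of these quantities involve finitely many graphs
and their derivatives at the leading order pole. Locally uniform
convergence of analytic functions implies convergence of the
derivatives. Hence $m_\pi$, $g$ and $f_\pi$ agree with their ET values
in every order.

Finally, let $q_\epsilon(x)$ be the quark number density in the Fock
space of \eqref{ham}, including the regulator quanta. The marking
\eqref{mark} is the first order effect of shifting each quark energy by
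an amount proportional to $\varphi(x)$. By the Feynman--Hellmann
theorem, $q_\epsilon$ is therefore given by \eqref{dist} with the cut
graphs. It vanishes for $|x|>1$. It is an integrable function, since the
$k_-$ of the marked line is an integration variable of an absolutely
convergent integral. The convergence in subsect.~3.2 is uniform for
$|\varphi|\le1$, so for finite $\lambda$ there is in each order an
integrable function $q$ with
\be
\int_{-1}^1dx\,|q_\epsilon(x)-q(x)|\le C\,\epsilon\ln^\gamma(1/\epsilon).
\ee
\emph{All moments of $q$ are the ET twist-two matrix elements.} The Fock
space distribution thus exhausts the covariant one. There is no term
$\propto\delta(x)$, such as can occur for higher twist \cite{DEL}. By
\eqref{contact}, the equality of the moments holds also for the contact
interaction.

\section{Summary and conclusions}

We have extended the equivalence of the LC and ET formulations of the
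NJL model from the ladder approximation to all orders in $1/N$. The LC
hamiltonian needs no counterterms, and the removal of the zero modes
causes an error which vanishes at least like $\epsilon$, up to
logarithms. The gap equation and the condensate follow from the LC
polarization at $p^2=0$. The pion mass, the decay constant and the quark
distribution agree with their ET values. We have also seen that a
4-fermi hamiltonian with the same cut-off fails beyond leading order,
whatever its coupling constant. The contact interaction is recovered if
the meson cut-off is removed last.

The result concerns each order of the expansion. We have not shown that
the $1/N$ series converges, and a matching valid to all orders need not
hold nonperturbatively \cite{FKW}. The proof uses the covariant
regularization \eqref{lag}, with its negative norm fields, and makes no
statement about the 3-momentum cut-off beyond leading order. It also
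requires $m_0>0$. Since the two theories agree for arbitrarily small
$m_0$, they have the same chiral limit for every quantity which
possesses one. For values of $M$ beyond the range of Appendix~B, the
one-loop condition \eqref{stab} has to be checked separately.

\appendix

\section{Parametric representation}

We prove statement (III). The link between LC momentum fractions and
Feynman parameters is well known \cite{SCH}, and a similar comparison is
made in ref.~\cite{PF}. We need it for general propagators.

An invariant function which is analytic and $O(z^{-5})$ for
$\re z\ge-c$ can be written as
$\int_0^\infty d\alpha\,\rho(\alpha)e^{-\alpha z}$, with
\be
|\rho(\alpha)|\le C\min(1,\alpha^4)\,e^{-c\alpha}.
\label{rho}
\ee
This follows by placing the inversion contour at $\re z=-c$ or at
$\re z=1/\alpha$. The numerator $\mathcal N$ of the graph is a
polynomial. For each line it is at most of first degree in
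$(k_{e+},k_{e\perp})$.

Choose loops $l$ with incidence numbers $s_{el}$, and define
\be
\mathcal M_{ll'}=\sum_es_{el}\,\alpha_e\,s_{el'},\qquad
U=\det\mathcal M,\qquad Z=s\,\mathcal M^{-1}s^T .
\ee
Let $I_e$ be the momentum on line $e$ given by Kirchhoff's laws, with
resistances $\alpha_e$ and the external momenta as currents. We use
three facts about networks. First, $|I_{e-}|\le P$, since the current
flows down a potential. Second, $Z_{ef}$ is the current in $f$ due to a
unit battery in $e$, so $|Z_{ef}|\le Z_{ee}\le1/\alpha_e$. Third, $U$ is
at least the product of the $\alpha_e$ outside any spanning tree.

For Euclidean momenta, Gaussian integration gives, up to a common phase,
\be
\cA_{ET}=\int\prod_e d\alpha_e\,\rho_e(\alpha_e)\;
\frac{\exp\bigl(\sum_e\alpha_eI_e^2\bigr)}{(16\pi^2)^L\,U^2}\;
\langle\mathcal N\rangle .
\label{par}
\ee
Here $\langle\mathcal N\rangle$ is evaluated by Wick's rule, with mean
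values $I_e$ and contractions $-\frac12g^{\mu\nu}Z_{ef}$. By the facts
above, $U^{-2}|\langle\mathcal N\rangle|\le C\prod(1+\alpha_e^{-3})$.
For admissible momenta, Kirchhoff's loop rule gives
\be
\re\sum_e\alpha_eI_e^2\le2\sum_e\alpha_eY_eI_{e-}\le c'\sum_e\alpha_e .
\ee
This remains true when all momenta are scaled to zero. Thus \eqref{par}
converges and is the analytic continuation of the ET graph. For a 1PI
2-point graph the exponent is $-z$ times a resistance not larger than
$\frac14\sum\alpha_e$. Its invariant functions are therefore analytic
for $\re z\ge-c$, as used in subsect.~3.4.

In the LC integral, only $|k_{e-}|\le P$ contributes after the $\omega$
integration. We may thus insert a smooth function $\chi$ of the $k_{e-}$
which vanishes outside the box and equals 1 in a neighborhood of this
region. We also insert $\exp(-\beta\sum\omega_e^2)$. By the absolute
convergence (I), the original integral is recovered for $\beta\to0$. For
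$\beta>0$ we can introduce the $\alpha_e$ and integrate over them last.

We write $k_{e-}=I_{e-}+\sum s_{el}y_l$ and
$k_{e+}=I_{e+}+\sum s_{el}\zeta_l$. Then
\be
2\sum_e\alpha_ek_{e+}k_{e-}=2\sum_e\alpha_eI_{e+}I_{e-}
+2\,\zeta\cdot\mathcal My .
\ee
Partial integration in $y$ replaces each $k_{e+}$ in the numerator by
\be
I_{e+}-\frac12\sum_fZ_{ef}\frac{\partial}{\partial k_{f-}},
\label{der}
\ee
acting on $\chi$ and on the factors $k_-$. The $\omega$ integral now
gives a Gaussian in $2\mathcal My$. Its $L^1$ norm in this variable is
at most $(2\pi)^L$, and it tends to $(2\pi)^L\delta(2\mathcal My)$. The
remaining exponential has modulus
$\exp(2\sum\alpha_eY_ek_{e-})\le e^{c'\sum\alpha}$. The $y$ integral and
the transverse integral each give a factor $1/U$.

Uniformly in $\beta$, the $\alpha$ integrand is thus bounded by
$C\prod|\rho_e|(1+\alpha_e^{-3})e^{c'\alpha_e}$, which is integrable by
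\eqref{rho}. We can take $\beta\to0$ under the integral. Then
$k_{e-}=I_{e-}$, where $\chi=1$ and its derivatives vanish. The
derivatives \eqref{der} produce exactly the longitudinal Wick
contractions, and we obtain \eqref{par}.

\section{The stability condition}

Let $\rho_A$ and $\rho_B$ be the Laplace densities of $A$ and $B$. For
the bubble, eq.~\eqref{par} gives
$\Pi^{(0)}_{\pi,\sigma}=-\frac N{2\pi^2}(J_A\pm J_B)$, with
\begin{align}
J_A(z)&=\int_0^1dx\int_0^\infty\frac{d\tau}{\tau^2}\,E(\tau)\,
(2-u)\,e^{-u},\qquad E(\tau)=\rho_A(x\tau)\rho_A(\bar x\tau),\\
J_B(z)&=\int_0^1dx\int_0^\infty\frac{d\tau}{\tau}\,
\rho_B(x\tau)\rho_B(\bar x\tau)\,e^{-u}.
\end{align}
Here $\bar x=1-x$ and $u=x\bar x\tau z$. Since $B$ is a positive
multiple of $\prod_a(z+\mu_a^2)^{-1}$, we have $\rho_B>0$. Hence
$|J_B(z)|<J_B(0)$ for $\re z\ge0$, $z\ne0$, and $J_B'(0)<0$. We show
that for small $M$ also
\be
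|J_A(z)|\le J_A(0)\qquad(\re z\ge0).
\label{ja}
\ee

For $M=0$ we have $A=1/zR$, and $\rho_A$ increases from 0 to 1. Writing
$E$ as a superposition of step functions, we get
\be
J_A=\int_0^1dx\int\frac{dE(\tau)}{\tau}\;e^{-u}
\int_0^\infty dt\;e^{-t}\,\frac{2t-u}{t+u}\,.
\ee
Since $|2t-u|<2|t+u|$ for $\re u\ge0$, $u\neq0$, eq.~\eqref{ja} holds at
$M=0$, strictly for $z\ne0$.

For general $M$, partial integration in $\tau$ gives
$J_A=\int d\sigma\,\nu_M(\sigma)e^{-\sigma z}$. Here $\nu_M\,d\sigma$
is the image of $\tau^{-2}(3E-\tau E')\,dx\,d\tau$ under
$\sigma=x\bar x\tau$. The density $\rho_A=\sum w_ae^{-\mu_a^2\alpha}$ is
continuous in $M$, and uniformly for small $M$ it satisfies
\be
|\rho_A|+|\alpha\rho_A'|\le C\min(1,\alpha),\qquad
\rho_A>0\ \mbox{ and }\ \alpha\rho_A'\le\rho_A\quad(\alpha\ge\sigma_1),
\ee
with some fixed $\sigma_1$. The first property shows that
$\nu_M\to\nu_0$ in $L^1$. The second shows that $\nu_M(\sigma)\ge0$ for
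$\sigma\ge\sigma_1$. For $M>0$, the densities of $J_A$ and $J_B$ remain
integrable with the weight $e^{c\sigma}$ if $c<\mu_0^2$.

For large $\sigma$ we have $\nu_0\simeq1/2\sigma^2$. The moments
$d_j=\int_0^{\sigma_2}d\sigma\,\sigma^j\nu_0$ therefore behave like
$d_0\to J_A(0)>0$, $d_1\simeq\frac12\ln\sigma_2$ and
$d_2\simeq\frac12\sigma_2$. We fix $\sigma_2>\sigma_1$ such that $d_0>0$
and $d_0d_2>d_1^2$. These inequalities persist for the moments of
$\nu_M$ at small $M$. Since
\be
\Bigl|\int_0^{\sigma_2}d\sigma\,\nu_M\,e^{-iy\sigma}\Bigr|^2
=d_0^2-(d_0d_2-d_1^2)\,y^2+O(y^4),
\ee
and $\nu_M\ge0$ beyond $\sigma_2$, eq.~\eqref{ja} holds for $z=iy$ with
$|y|\le y_0$, where $y_0$ is independent of $M$.

For $|y|\ge y_0$ and $M=0$, the supremum of $|J_A(iy)|$ is strictly
below $J_A(0)$, because $J_A$ vanishes at infinity. By the $L^1$
convergence this persists for small $M$. The maximum principle now gives
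\eqref{ja}.

In leading order, \eqref{ward} gives $-2G\Pi_\pi^{(0)}(0)=1-m_0/M$. With
$|v|\le1$ we conclude that
\be
|2Gv(z)\,\Pi^{(0)}_{\pi,\sigma}(z)|\le1-\frac{m_0}M<1
\qquad(\re z\ge0).
\ee
By uniform continuity, \eqref{stab} holds for some $c>0$.

For the coupling at which $m_0=0$, the only zero of the denominators in
$\re z\ge0$ is that of the pion at $z=0$. It is simple, because
$J_A'(0)\le0$, $v'(0)\le0$ and $J_B'(0)<0$. The denominators tend to 1
at infinity, so there is no other zero in a slightly larger half plane.
By Rouch\'e's theorem, for small $m_0>0$ this half plane contains only
one zero. It is real and simple, and is the pion pole. Thus \eqref{stab}
holds for every $c$ below the leading order $m_\pi^2$.

\end{document}
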